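\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\st}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Congruence kernels of multi-EGS groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the kernel of the natural homomorphism from the profinite
completion of a multi-EGS group onto its closure in the automorphism group of
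the $p$-adic tree, for every prime $p$ and all defining vectors. If some
vector is nonconstant, the kernel is a permutation module
$\F_p^{\kappa}[[\partial T]]$. We find $\kappa$, decide when the extension
splits, and correct the classification of the groups with the congruence
property. If all vectors are constant and $p$ is odd, the kernel is an
explicit module with underlying group $\prod_{\ell\neq p}\Z_\ell^{\mathbb N}$.
This answers a question of Fern\'andez-Alcober, Garrido and Uria-Albizuri. For
$p=2$ a nonabelian kernel occurs.
\end{abstract}

\tableofcontents

\section*{Introduction}

A group $G$ of automorphisms of a locally finite rooted tree $T$ has two
natural completions. One is the profinite completion $\hat G$. The other is the
closure $\bar G$ in $\Aut T$, which sees only the actions of $G$ on the finite
levels. The kernel $C$ of the epimorphism $\hat G\to\bar G$ is the
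\emph{congruence kernel}, and $G$ has the \emph{congruence property} if $C=1$.

Pervova \cite{Per} found the first finitely generated branch groups without
this property. They are the periodic EGS-groups with nonsymmetric defining
vector, and she proved that for them $C\cong\F_p[[\partial T]]$. Bartholdi,
Siegenthaler and Zalesskii \cite{BSZ} developed a general theory of such kernels
for branch groups, and found the module structure in her examples.

Pervova's groups and the GGS-groups belong to the family of \emph{multi-EGS
groups} \cite{KT1}. Such a group is generated by a rooted automorphism of order
$p$ and by $r$ directed automorphisms along up to $p$ rays. Their defining
vectors span a space $V$ of some dimension $d\le r$. The congruence property
holds when there is one ray and $V$ contains a nonconstant vector
\cite{FGU,GU1}. For the branch groups of the family, Thillaisundaram and
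Uria-Albizuri \cite{TU} wrote $\hat G$ as an inverse limit and gave a criterion
for $C=1$; an amended criterion is recorded in \cite[Section 3]{KT2}. The
GGS-group with constant vector is not branch. Its kernel is infinite
\cite{FGU}, although its closure is its pro-$p$ completion \cite{GU2}. A
description of this kernel was asked for in \cite{FGU}, and the need for
methods that reach beyond branch groups is stressed in \cite{GU2}. To our
knowledge, Pervova's groups are the only members of the family for which a
nontrivial kernel has been identified.

So the question is, \emph{what is the congruence kernel of an arbitrary
multi-EGS group?} We answer it with no hypothesis on the vectors, on
periodicity, or on the prime. Suppose first that $V$ contains a nonconstant
vector. Then $C\cong\F_p^{\kappa}[[\partial T]]$ as a $\hat G$-module, where
$\kappa=r-d$ with two exceptions:
\begin{itemize}
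\item if $V$ is spanned by one symmetric vector, then $\kappa=\max(r-2,0)$;
\item if $V$ is a plane of symmetric vectors containing the constant ones, and
each ray carries at most one generator, then $\kappa=r-1$.
\end{itemize}
Moreover, $\hat G$ splits over $C$ unless we are in the second exception.
Pervova's theorem is the case $r=2$, $d=1$ of the general formula. The second
exception contains groups which, according to \cite{TU,KT2}, have the
congruence property; see Remark~\ref{rem:correction}.

Suppose now that all vectors are constant. Then $C$ has order prime to $p$, so
$\bar G$ is the pro-$p$ completion of $G$. For odd $p$ we describe $C$ by
explicit linear equations over $\hat\Z\otimes\Z[\zeta]$, where $\zeta$ is a
primitive $p$th root of unity. As a group it is
$\prod_{\ell\ne p}\Z_\ell^{\mathbb N}$. The family is usually defined for odd
$p$ only, but we treat $p=2$ as well. There one group has a kernel that is
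nilpotent of class exactly two, and this is also the kernel of the
Brunner--Sidki--Vieira group.

The main results are Theorems~\ref{thm:kernel}, \ref{thm:split},
\ref{thm:constant} and \ref{thm:binary}. Their key steps are
Lemmas~\ref{lem:classtwo}, \ref{lem:cofinal} and \ref{lem:M} and
Propositions~\ref{prop:generic} and \ref{prop:symmetric}. Several preparatory
facts are known, and we say so where they occur. We prove them again, so that
the paper relies only on textbook results.

\section{Main definitions}\label{sec:def}

Let $p$ be a prime, let $X=\F_p$, and let $T$ be the tree of finite words over
$X$. Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The
\emph{section} $g|_v$ of $g\in\Aut T$ at a vertex $v$ is defined by
$(vw)^g=v^gw^{g|_v}$. We write $v*g$ for the automorphism that acts as $g$
below $v$ and trivially elsewhere. Thus
\begin{equation}\label{eq:conj}
(v*g)^h=v^h*g^{h|_v}.
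\end{equation}
For $H\le\Aut T$ put
\[
H|_v=\{h|_v : h\in H,\ v^h=v\},\qquad X^n*H=\prod_{|v|=n}v*H,
\]
and let $\st_H(n)$ be the pointwise stabilizer of level $n$. A
\emph{congruence subgroup} of $H$ is a subgroup containing some $\st_H(n)$.

For a profinite abelian group $A$, the module $A[[\partial T]]$ is the inverse
limit of the permutation modules $A^{X^n}$, where a vertex receives the sum of
the values at its children.

\subsection{Multi-EGS groups}

Let $a$ be the automorphism $xw\mapsto(x+1)w$. A \emph{vector} is a function
$e\colon X\setminus\{0\}\to\F_p$. It is \emph{symmetric} if $e(-i)=e(i)$ for
all $i$. The constant vector with value $1$ is denoted by $\one$. For $j\in X$
let $b=b_{j,e}$ be the automorphism that fixes the first level and satisfies
\[
b|_j=b,\qquad b|_{j+i}=a^{e(i)}\quad(i\neq0).
\]

\begin{definition}
Let $E_j$, $j\in X$, be spaces of vectors, not all zero, and let
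$B_j=\{b_{j,e}:e\in E_j\}\cong E_j$. The \emph{multi-EGS group} with these data
is $G=\langle a,B_0,\dots,B_{p-1}\rangle$. We put
\[
V=\sum_jE_j,\qquad d=\dim V,\qquad r=\sum_j\dim E_j.
\]
\end{definition}

The EGS-groups of \cite{Per} have $E_0=E_{p-1}$ of dimension one, and all other
$E_j$ zero.

\begin{definition}
The group $G$ is of
\begin{itemize}
\item \emph{constant type} if $V=\langle\one\rangle$;
\item \emph{symmetric type} if $V=\langle e\rangle$ with $e$ symmetric and
nonconstant;
\item \emph{exceptional type} if $V=\langle e,\one\rangle$ with $e$ symmetric
and nonconstant, and $\dim E_j\le1$ for all $j$;
\item \emph{generic type} in all other cases.
\end{itemize}
\end{definition}

From now on $G$ is a multi-EGS group, $C$ is its congruence kernel, and
$S=\st_G(1)$. The elements of the $B_j$ are called \emph{directed generators}.
For $b=b_{j,e}$ put $e_b=e$ and $b^{(x)}=b^{a^{x-j}}$. The elements $b^{(x)}$
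generate $S$, and
\begin{equation}\label{eq:bx}
b^{(x)}|_x=b,\qquad b^{(x)}|_y=a^{e_b(y-x)}\quad(y\ne x).
\end{equation}
Hence $S|_x=G$ for all $x$. It follows that $G$ is transitive on every level
and that $G|_v=G$ for all $v$. The quotients $G/\st_G(n)$ are $p$-groups.

Let $B=\bigoplus_jB_j$, written additively. The map $b\mapsto e_b$ extends to a
linear map of $B$ onto $V$, and we denote its kernel by $D$. So $\dim D=r-d$.
For $u=(u_j)\in D$ put $\tilde u=u_0u_1\cdots u_{p-1}\in G$. By (\ref{eq:bx}),
\begin{equation}\label{eq:u}
x*\tilde u=u_0^{(x)}u_1^{(x)}\cdots u_{p-1}^{(x)}\in S.
\end{equation}

\subsection{Homomorphisms and normal subgroups}

Let $F$ be the free product of $\langle a\rangle$ and the $B_j$. The defining
recursions give a homomorphism $F\to F\wr_X\langle a\rangle$. So the elements of
$F$ have sections in $F$, compatible with the projection $F\to G$. The preimage
$S_F$ of $S$ is generated by the $b^{(x)}$, and (\ref{eq:bx}) holds in $F$. The
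next lemma is the usual contraction argument, cf.\ \cite{Nek}.

\begin{lemma}\label{lem:descent}
Let $\phi$ be a homomorphism from $F$ to some group. Suppose that $\phi(g)=1$
whenever $g\in S_F$ and $\phi(g|_x)=1$ for all $x\in X$. Then $\phi$ factors
through $G$.
\end{lemma}

\begin{proof}
Let the length of $g\in F$ be the number of directed syllables in its reduced
form. The section of $b\in B_j$ at a vertex of level two is a power of $a$,
except at the vertex $jj$. Let $b\in B_j$ and $c\in B_k$ be consecutive
directed syllables of $g$, separated by $a^t$. They can both contribute a
directed syllable to the same section of level two only if
$(jj)^{ba^t}=kk$. This means $j=k$ and $t=0$, which is impossible in a reduced
word. So if $g$ has length $m$, its sections of level two have length at most
$\lceil m/2\rceil$.

Let $g$ be trivial in $G$. All its sections are trivial in $G$, and in
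particular lie in $S_F$. On a sufficiently deep level they have length at most
one, and are therefore trivial in $F$. Going up one level at a time, we obtain
$\phi(g|_v)=1$ for all $v$, including the root.
\end{proof}

Let $(\alpha,\beta)\colon F\to\F_p\oplus B$ be the abelianization map. The
following facts are known; see \cite{KT1,GU1,TU}.

\begin{lemma}\label{lem:ab}
The map $(\alpha,\beta)$ induces an isomorphism $G/G'\cong\F_p\oplus B$. For
$g\in S$ we have $\beta(g)=\sum_x\beta(g|_x)$. If $g\in\st_G(d+1)$, then
$\beta(g)\in D$.
\end{lemma}

\begin{proof}
Put $e(0)=0$ for every vector $e$. The identities
\[
\beta(g)=\sum_x\beta(g|_x),\qquad \alpha(g|_y)=\sum_xe_{\beta(g|_x)}(y-x)
\]
hold for $g=b^{(z)}$, and hence on $S_F$. The first one and
Lemma~\ref{lem:descent} give the first two statements.

Identify $e$ with $\sum_ie(i)t^i$ in the ring $\F_p[t]/(t^p-1)$, where $t-1$ is
nilpotent. Let $V_n=\{e_{\beta(g)}:g\in\st_G(n)\}$, and let $I_n$ be the ideal
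generated by $V_n$. Take $g\in\st_G(n+1)$ with $n\ge1$, and put
$\epsilon_x=e_{\beta(g|_x)}\in V_n$. The second identity says that
$\sum_xt^x\epsilon_x=0$. Therefore
$e_{\beta(g)}=\sum_x(1-t^x)\epsilon_x\in(t-1)I_n$. So $V_{n+1}$ is a proper
subspace of $V_n$ unless $V_n=0$, and $V_{d+1}=0$.
\end{proof}

We call a subgroup $K$ \emph{branching} if it is normal in $G$ and $X*K\le K$.
In that case all $X^n*K$ are normal subgroups of $G$. The following argument
goes back to Grigorchuk \cite{Gr}.

\begin{lemma}\label{lem:normal}
Let $K$ be branching and let $w$ be a vertex. Then every nontrivial normal
subgroup $N$ of $G$ contains $X^n*[K,K|_w]$ for some $n$.
\end{lemma}

\begin{proof}
Let $g\in N$ move the vertex $v$. For $k,l\in v*K$ we have
$[[k,g],l]=[k^{-1},l]$, so $v*K'\le N$. Commuting $w*K$ with the stabilizer of
$w$ in $K$ shows that $w*[K,K|_w]\le K'$. Hence $vw*[K,K|_w]\le N$. The group
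$K|_w$ is normal in $G|_w=G$, and we finish by (\ref{eq:conj}) and
transitivity.
\end{proof}

\section{Completions of groups of nonconstant type}\label{sec:nonconstant}

In this section $G$ is not of constant type. In particular, $p$ is odd. We look
for a branching congruence subgroup $K$, and then read off $C$ from the finite
group $K/[K,G]$.

\subsection{Commutators in the first level stabilizer}

For directed generators $b,c$ and $i\neq0$, formula (\ref{eq:bx}) gives
\begin{align}
[b^{(x)},c^{(x)}]&=x*[b,c],\label{eq:c1}\\
[b^{(x)},c^{(x+i)}]&=\bigl(x*[b,a^{e_c(-i)}]\bigr)\,
\bigl((x+i)*[a^{e_b(i)},c]\bigr).\label{eq:c2}
\end{align}
Put $R=\{g\in G:0*g\in S'\}$. This is a normal subgroup of $G$ contained in
$G'$. It contains all $[b,c]$, and $X*R\le S'$. Let $Y$ be the set of all
$i\ne0$ at which some vector of $V$ is nonzero. The three lemmas of this
subsection are essentially contained in \cite{FZ,KT1,TU}.

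\begin{lemma}\label{lem:subdirect}
We have $S'|_{00}=G$.
\end{lemma}

\begin{proof}
Since $S|_0=G$, we have $S'|_0=G'$. The subgroup $G'$ contains all elements
$(b^{(y)})^{-1}b^{(z)}$. Taking $y,z\neq0$ and $e_b$ nonconstant, we get
$a\in G'|_0$. Taking $z=0$, we then get every directed generator.
\end{proof}

\begin{lemma}\label{lem:gamma3}
We have $X*\gamma_3(G)\le[S',S]$.
\end{lemma}

\begin{proof}
Let $R_3=\{g\in G:0*g\in[S',S]\}$. This is a normal subgroup containing
$[R,G]$, so the $[b,c]$ are central modulo $R_3$. We must prove the same for
the $[b,a]$. If $-i\in Y$ and $i\notin Y$ for some $i$, then (\ref{eq:c2})
gives $[b,a]\in R$, and we are done. So assume that $Y=-Y$.

For $i\in Y$ consider the normal subgroup $U_i=\{s|_0:s\in S,\ s|_i=1\}$ of
$G$. Choose a directed generator $c$ with $e_c(-i)=1$. If $s\in S$ and
$s|_i=1$, then
\[
[[b^{(0)},c^{(i)}],s]=0*[[b,a],s|_0].
\]
So $[b,a]$ commutes with $U_i$ modulo $R_3$. It remains to show that the product
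$W$ of the $U_i$, $i\in Y$, is all of $G$.

Suppose it is not, and let $\pi\colon G\to G/W$ be the projection. Fix
$i\in Y$. For $s\in S$ the element $\pi(s|_0)$ depends only on $s|_i$. So
$\pi(s|_0)=\rho(s|_i)$ for a homomorphism $\rho\colon G\to G/W$. Taking
$s=b^{(0)}$, and $s=b^{(z)}$ with $z\neq0,i$, we get
\[
\pi(b)=\rho(a)^{e_b(i)},\qquad \pi(a)^{e_b(-z)}=\rho(a)^{e_b(i-z)}.
\]
The choice $b=c$, $z=2i$ shows that $\rho(a)=\pi(a)^\theta$ for some
$\theta\in\F_p$. Hence $\pi(a)$ generates $G/W$ and has order $p$. Therefore
$e(-z)=\theta e(i-z)$ for $e\in V$ and $z\neq0,i$, that is,
\[
e(-mi)=\theta^{m-1}e(-i)\qquad(1\le m\le p-1).
\]
In particular $e(i)=\theta^{p-2}e(-i)$, so $\theta\neq0$ because $i\in Y$. It
follows that $Y=X\setminus\{0\}$ and that
$\pi(b)=\pi(a)^{\theta e_b(i)}=\pi(a)^{e_b(-i)}$. As $i\in Y$ was arbitrary,
every $e_b$ is constant. This is a contradiction.
\end{proof}

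\begin{lemma}\label{lem:derived}
If $G$ is not of symmetric type, then $X*G'=S'$.
\end{lemma}

\begin{proof}
Suppose that $R\neq G'$. By Lemma~\ref{lem:gamma3}, $G'/R$ is central in $G/R$,
so $b\mapsto[b,a]R$ is a linear map of $B$ onto $G'/R$. By the definition of
$R$, the subspace $S'/(X*R)$ of $(G'/R)^X$ meets the factor indexed by $0$
trivially. So it is annihilated by a linear form $(\lambda_x)_{x\in X}$ with
$\lambda_0\ne0$. Regard the $\lambda_x$ as forms on $B$. Then (\ref{eq:c2})
gives
\[
\lambda_x(b)\,e_c(-i)=e_b(i)\,\lambda_{x+i}(c)\qquad(b,c\in B,\ i\neq0).
\]
Take $x=0$ and $-i\in Y$. The left side is a nonzero bilinear form. Hence
$i\in Y$, and $b\mapsto e_b(i)$ is a multiple of $\lambda_0$. Thus $Y=-Y$, and
$e_b=\lambda_0(b)e$ for a single vector $e$.

Now take $b=c$ with $\lambda_0(b)=1$, and $i\in Y$. We get
$\lambda_{x+i}(b)=\lambda_x(b)e(-i)/e(i)$. After $p$ steps this gives
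$(e(-i)/e(i))^p=1$, so $e(-i)=e(i)$. Therefore $G$ is of symmetric type.
\end{proof}

\subsection{A quotient of class two}

In this subsection $G$ is of symmetric or exceptional type. Fix a nonconstant
$e\in V$ and write
\[
e_b=\lambda(b)e+\mu(b)\one\qquad(b\in B),
\]
so that $\mu=0$ in the symmetric type. Let $\nu$ be the linear form on $B$ that
equals $j\lambda$ on $B_j$. For $g\in G$ we abbreviate $\lambda(\beta(g))$ and
$\nu(\beta(g))$ to $\lambda(g)$ and $\nu(g)$.

The form $\omega(b,c)=\lambda(b)\mu(c)-\lambda(c)\mu(b)$ vanishes on each
$B_j$, since $\dim B_j\le1$. As $e$ is symmetric,
\begin{equation}\label{eq:omega}
\omega(b,c)=\lambda(b)e_c(-i)-\lambda(c)e_b(i)\qquad\text{for all }i\ne0.
\end{equation}
Extend $\omega$ to an alternating form on $\F_p\oplus B$ by
\[
\Omega\bigl((t,b),(t',c)\bigr)=\omega(b,c)+\lambda(b)t'-\lambda(c)t.
\]
Let $Q$ be the set $(\F_p\oplus B)\times\F_p$ with the product
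\[
(q,z)(q',z')=\bigl(q+q',\,z+z'+\tfrac12\Omega(q,q')\bigr).
\]
This is a group in which $[(q,z),(q',z')]=(0,\Omega(q,q'))$.

\begin{lemma}\label{lem:classtwo}
There is a homomorphism $\phi=(\alpha,\beta,f)\colon G\to Q$ such that $f$
vanishes on $a$ and on the directed generators. For $g\in S$ we have
\begin{equation}\label{eq:f}
f(g)=\sum_xf(g|_x)+\sum_xx\,\lambda(g|_x)-\nu(g).
\end{equation}
In the symmetric type, moreover, $\sum_xf(g|_x)=0$ for $g\in S$.
\end{lemma}

\begin{proof}
Since $\omega$ vanishes on each $B_j$, the homomorphism $\phi$ exists on $F$.
Write $\Omega(g,h)$ for the value of $\Omega$ on the abelianizations of $g$ and
$h$. We claim that
\begin{equation}\label{eq:Omega}
\Omega(g,h)=\sum_x\Omega(g|_x,h|_x)\qquad(g,h\in S_F).
\end{equation}
Both sides are additive in $g$ and in $h$. For $g=b^{(x)}$, $h=c^{(x)}$, both
equal $\omega(b,c)$. For $g=b^{(x)}$, $h=c^{(x+i)}$ with $i\neq0$, the claim is
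(\ref{eq:omega}).

By (\ref{eq:Omega}), the map $g\mapsto f(g)-\sum_xf(g|_x)$ is a homomorphism on
$S_F$. For $b\in B_j$ its value on $b^{(x)}=b[b,a^{x-j}]$ is $(x-j)\lambda(b)$.
This proves (\ref{eq:f}) on $S_F$. Now suppose that $\phi(g|_x)=1$ for all $x$.
Then $\beta(g)=0$, and $f(g)=0$ by (\ref{eq:f}). So Lemma~\ref{lem:descent}
applies.

In the symmetric type both sides of (\ref{eq:Omega}) are zero. Hence
$\sum_xf(g|_x)$ is itself a homomorphism, and it vanishes on the $b^{(x)}$.
\end{proof}

\subsection{The kernel of the natural homomorphism}

\noindent\textbf{Reduction to a finite group.} Let $K\ge S'$ be a branching
congruence subgroup, and let $L=[K,G]$. The group $G/L$ has a centre of finite
index and a finite abelianization, so it is finite by Schur's theorem.
Commuting $x*K$ with $S$ shows that $x*L\le L$. Hence $k\mapsto x*k$ induces an
endomorphism $\sigma$ of $K/L$. It does not depend on $x$, because $K/L$ is
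central in $G/L$. Put
\[
A=\bigcap_{n\ge0}\sigma^n(K/L).
\]
The following is a variant of the description of the branch kernel in
\cite{BSZ}. Using $[K,G]$ in place of $K'$ makes the action transparent.

\begin{proposition}\label{prop:reduction}
We have $C\cong A[[\partial T]]$ as $\hat G$-modules.
\end{proposition}

\begin{proof}
If $\st_G(m)\le K$, then $\st_G(n+m)\le X^n*K\le\st_G(n)$. So
$\bar G=\varprojlim G/(X^n*K)$. By Lemmas~\ref{lem:subdirect} and
\ref{lem:normal}, $\hat G=\varprojlim G/(X^n*L)$. Therefore
\[
C=\varprojlim\,(X^n*K)/(X^n*L)=\varprojlim\,(K/L)^{X^n},
\]
and by (\ref{eq:conj}) the group $G$ acts by permuting coordinates. An element
of the limit is a family $(k_v)_{v\in T}$ in $K/L$ such that
$k_v=\sigma(\sum_xk_{vx})$. Iterating this equation shows that all $k_v$ lie in
$A$. Since $\sigma$ is an automorphism of $A$, the map
$(k_v)\mapsto(\sigma^{|v|}k_v)$ is the required isomorphism.
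\end{proof}

\noindent\textbf{Generic and exceptional types.} Here we take
\[
K=\{g\in S:\beta(g)\in D\}.
\]
This group is generated by $G'$ and the elements $\tilde u$, $u\in D$. It is
branching by Lemma~\ref{lem:derived} and (\ref{eq:u}), and it is a congruence
subgroup by Lemma~\ref{lem:ab}.

\begin{proposition}\label{prop:generic}
In the generic type $A\cong\F_p^{r-d}$. In the exceptional type
$A\cong\F_p^{r-1}$.
\end{proposition}

\begin{proof}
We have $\gamma_3(G)\le L\le G'$. So $G/L$ has class at most two, and it has
exponent $p$ because $p$ is odd. Let $Z=S'L/L$. Since
$[b^{(x)},c^{(y)}]\equiv[b,c]$ modulo $L$, the space $Z$ is spanned by the
commutators of directed generators. By (\ref{eq:c1}), $\sigma$ is the identity
on $Z$. By Lemma~\ref{lem:derived}, it maps $G'/L$ into $Z$. By (\ref{eq:u}),
it induces the identity on $K/G'\cong D$. Hence
\[
\dim A=r-d+\dim Z.
\]

Let $\xi$ be a linear form on $G'/L$ that is nonzero on $Z$. Define forms on $B$
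by $\omega'(b,c)=\xi([b,c])$ and $\lambda'(b)=\xi(\sigma[b,a])$. The
alternating form $\omega'$ is nonzero and vanishes on each $B_j$. Applying
$\xi$ to (\ref{eq:c2}) gives
\[
\omega'(b,c)=\lambda'(b)e_c(-i)-\lambda'(c)e_b(i)\qquad(b,c\in B,\ i\neq0).
\]
In particular $\lambda'\neq0$. Taking $c=b$, we see that $e_b$ is symmetric
whenever $\lambda'(b)\neq0$. Choose $b_*$ with $\lambda'(b_*)=1$, and put
$e=e_{b_*}$ and $\mu'=\omega'(b_*,\cdot)$. Taking $b=b_*$, we get
\[
e_c=\lambda'(c)e+\mu'(c)\one,\qquad\text{and then}\qquad
\omega'(b,c)=\lambda'(b)\mu'(c)-\lambda'(c)\mu'(b).
\]
The vector $e$ is nonconstant, since $G$ is not of constant type. The forms
$\lambda',\mu'$ are independent, since $\omega'\neq0$. Thus
$V=\langle e,\one\rangle$, and $\omega'$ is the pullback of a nonzero
alternating form on this plane. As it vanishes on $B_j$, we have
$\dim E_j\le1$. So $G$ is of exceptional type, and $\omega'$ is unique up to a
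scalar. This proves that $Z=0$ in the generic type, and that $\dim Z\le1$ in
the exceptional type.

In the exceptional type consider the map $\phi$ of Lemma~\ref{lem:classtwo}.
The forms $\lambda$ and $\mu$ vanish on $D$, so $\phi(K)$ is central and
$\phi(L)=1$. On the other hand $\omega\ne0$, so $\phi([b,c])\ne1$ for some
directed generators $b,c$. Hence $\dim Z=1$.
\end{proof}

\noindent\textbf{Symmetric type.} Now $D=\Ker\lambda$. Put
\[
D_0=D\cap\Ker\nu,\qquad K=\{g\in S:\beta(g)\in D_0,\ f(g)=0\}.
\]
The forms $\lambda$ and $\nu$ are independent when $r\ge2$, so
$\dim D_0=\max(r-2,0)$. The group $K$ is the preimage under $\phi$ of a central
subgroup of $Q$, so it is normal. It contains $S'$, because $\phi(S)$ is
abelian. A branching congruence subgroup of this kind also appears in
\cite[Section 3]{KT2}.

\begin{proposition}\label{prop:symmetric}
The group $K$ is a branching congruence subgroup, and $A\cong D_0$.
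\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ab}, $\lambda$ vanishes on $\st_G(2)$. So
Lemma~\ref{lem:classtwo} gives $f=-\nu$ on $\st_G(3)$. For $g\in\st_G(4)$ we
then have
\[
\nu(g)=\sum_x\nu(g|_x)=-\sum_xf(g|_x)=0,
\]
and $f(g)=0$ as well. Thus $\st_G(4)\le K$.

Let $N=\{g\in S:\beta(g)\in D\}$. Since $\phi(N)$ is central,
$[N,G]\le K\cap G'$. Since $G/N\cong\F_p^2$, the group $G'/[N,G]$ has order at
most $p$. Also $f([b,a])=\lambda(b)$, so $G'\not\le K$. Therefore
$K\cap G'=[N,G]$. This group is generated by $\gamma_3(G)$ and the elements
$[\tilde u,g]$ with $u\in D$, $g\in G$.

We claim that $x*(K\cap G')\le L$, where $L=[K,G]$. By Lemma~\ref{lem:gamma3},
$x*\gamma_3(G)\le[S',S]\le L$. Fix $u\in D$. For $s\in S$ we have
\begin{equation}\label{eq:us}
[x*\tilde u,s]=x*[\tilde u,s|_x].
\end{equation}
Hence $x*[\tilde u,g]\in S'\le K$ for every $g\in G$. Let $\eta(g)$ be the class
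of this element in the central subgroup $K/L$ of $G/L$. It does not depend on
$x$, and $\eta$ is a homomorphism because $x*\gamma_3(G)\le L$. The elements
$x*\tilde u$, $x\in X$, are conjugate and have central images in $Q$. So they
lie in one coset of $K$. By (\ref{eq:us}), $\eta(s|_x)$ is therefore
independent of $x$. For $s=b^{(0)}$ this says that $\eta(b)=\eta(a)^{e_b(i)}$
for all $i\ne0$. As $e$ is nonconstant, $\eta$ is trivial. The claim follows.

The function $f$ is additive on $S$, so $\tilde u\in K$ for $u\in D_0$. These
elements generate $K$ modulo $K\cap G'$, and $K/(K\cap G')\cong D_0$. By
(\ref{eq:u}) and (\ref{eq:f}), for $u\in D_0$ we have
\[
\beta(x*\tilde u)=u,\qquad f(x*\tilde u)=x\lambda(u)-\nu(u)=0.
\]
So $x*\tilde u\in K$, and $K$ is branching. The endomorphism $\sigma$ kills
$(K\cap G')/L$ and induces the identity on $D_0$. Hence
$A=\sigma(K/L)\cong D_0$.
\end{proof}

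Propositions~\ref{prop:reduction}--\ref{prop:symmetric} together give the first
main result.

\begin{theorem}\label{thm:kernel}
Let $G$ be a multi-EGS group that is not of constant type. Then its congruence
kernel is isomorphic, as a $\hat G$-module, to $\F_p^{\kappa}[[\partial T]]$,
where
\[
\kappa=\begin{cases}
r-d&\text{in the generic type},\\
\max(r-2,0)&\text{in the symmetric type},\\
r-1&\text{in the exceptional type}.
\end{cases}
\]
\end{theorem}

Since the $X^n*K$ are congruence subgroups, so are the rigid level stabilizers.
In the language of \cite{BSZ}, the rigid kernel is trivial and $C$ is the
branch kernel.

\begin{corollary}\label{cor:csp}
A multi-EGS group of nonconstant type has the congruence property if and only
if it is of generic type with $r=d$, or of symmetric type with $r\le2$.
\end{corollary}

\begin{remark}\label{rem:correction}
The criterion recorded in \cite[Section 3]{KT2} amends \cite[Theorem 1.1]{TU}
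in the symmetric type, and there it agrees with Corollary~\ref{cor:csp}. But
among the exceptional groups with $r=2$, both sources exclude only those whose
two vectors can be rescaled to complementary $0$-$1$ vectors. All of them must
be excluded.

For example, let $p=5$, $b=b_{0,(1,0,0,1)}$, $c=b_{1,\one}$ and
$G=\langle a,b,c\rangle$. The vectors are independent and do not have
complementary supports. For every vertex $v$ the element $v*[b,c]$ lies in
$G'\cap\st_G(|v|)$ by Lemma~\ref{lem:derived}, while (\ref{eq:f}) gives
$f(v*[b,c])=f([b,c])\neq0$. So $\Ker\phi$ is not a congruence subgroup. What
fails for this group is the inclusion $S'\le\gamma_3(G)$ of
\cite[Proposition 3.9]{TU}.
\end{remark}

\subsection{Description of the profinite completions}

It remains to see how $\hat G$ is assembled from $C$ and $\bar G$. The
statement about closures in the next theorem is also recorded in
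\cite[Section 3]{KT2}.

\begin{theorem}\label{thm:split}
If $G$ is of generic or symmetric type, then
\[
\hat G\cong\F_p^{\kappa}[[\partial T]]\rtimes\bar G.
\]
In the generic type $\bar G$ depends only on $V$, so $\hat G$ depends only on
$V$ and $r$. If $G$ is of exceptional type, then $\hat G$ does not split over
$C$.
\end{theorem}

\begin{proof}
In the generic type put $D_0=D$. In the generic and symmetric types, for
$u\in D_0$, the element $v*\tilde u$ lies in $\st_G(|v|)$ and has image $u$
under $\beta$. Let $G_0\le G$ be a subgroup with $a\in G_0$ and
$\beta(G_0)+D_0=B$. Then $G_0G'\st_G(n)=G$ for all $n$. As $G/\st_G(n)$ is a
$p$-group, $G_0\st_G(n)=G$. So $\bar G_0=\bar G$.

In the generic type choose subspaces $E_j^0\le E_j$ with
$V=\bigoplus_jE_j^0$, keeping intact one $E_j$ of largest dimension. They
define a group $G_0$ of generic type. In the symmetric type let $G_0$ be
defined by $\min(r,2)$ of the nonzero $E_j$. In both cases
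$\beta(G_0)+D_0=B$, and $G_0$ has the congruence property by
Corollary~\ref{cor:csp}. Hence the composite $\hat G_0\to\hat G\to\bar G$ is an
isomorphism, and the extension splits. The same density argument shows that a
group of generic type is dense in the closure of the group with $E_j=V$ for all
$j$.

Let $G$ be of exceptional type. The module $C$ maps onto the trivial module
$\F_p^{r-1}$, and $\bar G$ maps onto $G/K\cong\F_p^3$. If the extension were
split, $\hat G$ would map onto $\F_p^{r+2}$. This contradicts
Lemma~\ref{lem:ab}.
\end{proof}

\section{Completions of groups of constant type}\label{sec:constant}

In this section $V=\langle\one\rangle$, and $p=2$ is allowed. Let $J$ be the
set of the $r$ indices with $E_j\ne0$. For $j\in J$ put $b_j=b_{j,\one}$ and
$y_j=b_ja^{-1}$. Let $\chi\colon G\to\F_p$ send $a$ and all $b_j$ to $1$, and
put
\[
K=\Ker\chi,\qquad H=K\cap S.
\]
The group $K$ is generated by the elements $y_j^{a^i}$. By Lemma~\ref{lem:ab},
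$\st_G(2)\le K$. By (\ref{eq:bx}),
\begin{equation}\label{eq:chi}
\chi(g|_x)=\chi(g)\qquad(g\in S,\ x\in X).
\end{equation}

The subgroup $K'$ will turn out to be branching, but it has infinite index. So
we approximate $G$ by infinite virtually nilpotent quotients and complete
those. For $r=1$ and odd $p$, the structure of $G/K'$ and the branching
properties of $K'$ are due to \cite{FZ,FGU,GU2}. See also \cite{TU} for $r>1$.

\subsection{An affine quotient}

Let $\zeta$ be a primitive $p$th root of unity, $\OO=\Z[\zeta]$ and
$\varpi=1-\zeta$. Let $M$ be the free $\OO$-module with basis $\epsilon_j$,
$j\in J$. Define $\OO$-linear maps
\[
\Sigma\colon M\to\OO,\quad\Sigma\epsilon_j=1,\qquad\qquad
\Delta\colon M\to M,\quad\Delta\epsilon_j=\zeta^{-j}\epsilon_j,
\]
and put
\[
P=\Bigl\{(m_x)\in M^X:\sum_x\Sigma m_x=0\Bigr\},\qquad
\tau\bigl((m_x)\bigr)=\sum_x\zeta^x\Delta m_x .
\]
Form the group $M\rtimes\langle a\rangle$ with $m^a=\zeta m$.

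\begin{lemma}\label{lem:affine}
There is a homomorphism $\phi\colon G\to M\rtimes\langle a\rangle$ with
$\phi(a)=a$ and $\phi(b_j)=\epsilon_ja$. It induces an isomorphism
$K/K'\cong M$. The homomorphism $\psi(h)=(\phi(h|_x))_{x\in X}$ maps $H$ onto
$P$, and $\phi=\tau\psi$ on $H$.
\end{lemma}

\begin{proof}
Since $(\epsilon_ja)^p=1$, we can define $\phi$ on $F$ and $\psi$ on $S_F$. Let
$\mathbf a=(a,\dots,a)$, and let $\epsilon_{j,x}\in M^X$ be $\epsilon_j$ placed
at $x$. Then
\[
\psi(b_j^{(x)})=\epsilon_{j,x}\mathbf a,\qquad
\phi(b_j^{(x)})=(\zeta^{x-j}\epsilon_j)a.
\]
Extend $\tau$ to a homomorphism on $M^X\rtimes\langle\mathbf a\rangle$ by
$\mathbf a\mapsto a$. Then $\phi=\tau\psi$ on $S_F$, so
Lemma~\ref{lem:descent} applies.

The group $H$ is the normal closure in $S$ of the elements
$b_j^{(x)}(b_k^{(y)})^{-1}$. So $\psi(H)$ is the $\OO$-module generated by the
differences $\epsilon_{j,x}-\epsilon_{k,y}$, which is $P$. Finally, the
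relations $(y_ja)^p=1$ show that $K/K'$ is generated by $r(p-1)$ elements. It
maps onto $M\cong\Z^{r(p-1)}$, so this map is an isomorphism.
\end{proof}

For $x\neq y$ let $H_{xy}$ consist of the elements of $H$ whose first level
sections are trivial outside $\{x,y\}$.

\begin{lemma}\label{lem:H}
We have $H'=X*K'$. Consequently $K'$ is branching, and
\begin{equation}\label{eq:H}
H=\bigl\{g\in X*K:(\phi(g|_x))_{x\in X}\in P\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:chi}), $H\le X*K$, so $H'\le X*K'$. The group $H_{xy}$ is normal in
$S$ and contains $b_j^{(x)}(b_j^{(y)})^{-1}$, whose section at $x$ is $y_j$.
Hence $H_{xy}|_x=K$. For odd $p$ we get $[H_{01},H_{02}]=0*K'$.

For $p=2$ the group $K$ is generated by the $y_j$, so $K'=1$ if $r=1$. If
$r=2$, then $H$ contains $b_0^{(0)}(b_1^{(0)})^{-1}=0*(y_0y_1^{-1})$. Its
commutators with $H_{01}$ generate $0*[y_0y_1^{-1},K]=0*K'$.

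In all cases conjugation by $a$ gives $H'=X*K'$. Formula (\ref{eq:H}) now
follows from Lemma~\ref{lem:affine}.
\end{proof}

\subsection{Normal subgroups}

\begin{lemma}\label{lem:cofinal}
Let $p$ be odd. Then every nontrivial normal subgroup of $G$ contains $X^n*K'$
for some $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:affine}, $\psi(K')=P\cap\Ker\tau$. This module contains
\[
\bigl(m,\,-(1+\zeta^{-1})m,\,\zeta^{-1}m,\,0,\dots,0\bigr)
\]
for every $m\in M$. Since also $0*K'\le K'$, we get $K'|_0=K$. By
Lemma~\ref{lem:normal}, every nontrivial normal subgroup contains some
$X^n*\gamma_3(K)$. So it suffices to prove that $0*K'\le\gamma_3(K)$.

The commutator induces an alternating $\Z$-bilinear map
$\omega\colon M\times M\to K'/\gamma_3(K)$. Let $k,l\in K$. By (\ref{eq:H}),
the group $H$ contains elements $h$ and $h'$ with sections
\[
(k,k^{-1},1,\dots,1)\qquad\text{and}\qquad(l,1,l^{-1},1,\dots,1).
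\]
They satisfy
\[
[h,h']=0*[k,l],\qquad\phi(h)=(1-\zeta)\Delta\phi(k),\qquad
\phi(h')=(1-\zeta^2)\Delta\phi(l).
\]
It is therefore enough to show that $\omega(\varpi M,\varpi M)=0$. Elements of
the same shape show that $\phi(H_{xy})\supseteq\varpi M$ for all $x\neq y$. If
$p\ge5$, we are done, because $H_{01}$ and $H_{23}$ commute.

Let $p=3$, fix $j\in J$, and write
$M=\Delta(\Ker\Sigma)\oplus\OO\epsilon_j$. If $\phi(k)\in\Ker\Sigma$, then
$0*k$ lies in $H$ and commutes with $H_{12}$. Hence
$\omega(\Delta(\Ker\Sigma),\varpi M)=0$. For $k=l=y_j$ the elements $h,h'$
commute, and $\phi(h),\phi(h')$ form a $\Z$-basis of $\varpi\OO\epsilon_j$. So
$\omega$ vanishes on that summand too.
\end{proof}

\subsection{The kernel of the natural homomorphism}

\noindent\textbf{A module of labellings.} Put $K_n=G\cap(X^n*K)$. By
(\ref{eq:chi}) these normal subgroups form a descending chain, with $K_0=K$ and
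$K_1=H$. Moreover,
\[
\st_G(n+2)\le K_n\le\st_G(n).
\]
Suppose that $L\le K$ is branching, and that every normal subgroup of finite
index in $G$ contains some $X^n*L$. Then $\hat G$ is the inverse limit of the
profinite completions of the groups $G/(X^n*L)$, and so
\begin{equation}\label{eq:C}
C=\varprojlim\,\bigl(K_n/(X^n*L)\bigr)^{\wedge}.
\end{equation}

Let $\MM$ be the profinite group of all families $(m_v)_{v\in T}$ in
$M\otimes\hat\Z$ that satisfy, at every vertex $v$, the equations
\begin{equation}\label{eq:M}
\sum_{x\in X}\Sigma m_{vx}=0,\qquad m_v=\sum_{x\in X}\zeta^x\Delta m_{vx}.
\end{equation}
Labelling trees by elements of a quotient group is a familiar device for branch
groups, cf.\ \cite{GS}. Here the quotient is infinite.

\begin{lemma}\label{lem:limit}
We have $\varprojlim\,(K_n/(X^n*K'))^{\wedge}\cong\MM$. Conjugation by
$g\in G$ corresponds to the action
\begin{equation}\label{eq:action}
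(m^g)_{v^g}=\zeta^{\chi(g|_v)}m_v .
\end{equation}
\end{lemma}

\begin{proof}
To $k\in K_n$ assign the labels $m_v=\phi(k|_v)\in M$ for $|v|\le n$. By
Lemma~\ref{lem:affine} they satisfy (\ref{eq:M}) for $|v|<n$, and the kernel of
this assignment is $X^n*K'$. Conversely, take any solution in $M$. Lift its
labels on level $n$ to $K$, and apply (\ref{eq:H}) on the levels
$n-1,\dots,0$ in turn. This produces an element of $K_n$ with the given labels.

So $K_n/(X^n*K')$ is the group of solutions of a finite homogeneous linear
system over $\Z$. Since $\hat\Z$ is flat over $\Z$, its profinite completion is
the group of solutions in $M\otimes\hat\Z$. The connecting maps forget the last
level, so the limit is $\MM$. Formula (\ref{eq:action}) follows from
$k^g|_{v^g}=(k|_v)^{g|_v}$.
\end{proof}

\noindent\textbf{Primary components.} Write $\MM=\prod_\ell\MM_\ell$, where
$\MM_\ell$ consists of the solutions of (\ref{eq:M}) in $M\otimes\Z_\ell$.

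\begin{lemma}\label{lem:M}
We have $\MM_p=0$. For $\ell\neq p$ we have $\MM_\ell\cong\Z_\ell^{\mathbb N}$,
except that $\MM_\ell\cong\Z_\ell$ when $p=2$ and $r=1$.
\end{lemma}

\begin{proof}
Let $U\le M\otimes\Z_p$ be the $\Z_p[\zeta]$-module of root labels of elements
of $\MM_p$. The equations are the same at all vertices, so every label of an
element of $\MM_p$ lies in $U$. The root label equals
\[
\Delta\Bigl(\sum_xm_x+\sum_x(\zeta^x-1)m_x\Bigr),
\]
and the first sum lies in $\Ker\Sigma$. Hence
\[
U\subseteq\Delta\bigl((U\cap\Ker\Sigma)+\varpi U\bigr)\subseteq\Delta U.
\]
Since $\Delta^p=1$, both inclusions are equalities. Thus $\Delta U=U$ and
$\Sigma U=\varpi\,\Sigma U$. As $\Z_p[\zeta]$ is a discrete valuation ring with
uniformizer $\varpi$, we get $\Sigma U=0$. So for $\sum_jc_j\epsilon_j\in U$ we
have $\sum_j\zeta^{-jk}c_j=0$ for all $k$. The numbers $\zeta^{-j}$ are
distinct, and the Vandermonde determinant gives $c_j=0$ for all $j$. Therefore
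$\MM_p=0$.

Let $\ell\ne p$. Since $\tau(P)\supseteq\varpi M\supseteq pM$, the map
$\tau\colon P\otimes\Z_\ell\to M\otimes\Z_\ell$ is onto. Choose a
$\Z_\ell$-linear section of it. A solution of (\ref{eq:M}) is then specified by
an arbitrary root label and, at each vertex, an arbitrary element of the kernel
of this map. The kernel is a free $\Z_\ell$-module of rank
\[
(p-1)(rp-1)-(p-1)r=(p-1)\bigl(r(p-1)-1\bigr).
\]
This rank is positive unless $p=2$ and $r=1$.
\end{proof}

\begin{theorem}\label{thm:constant}
Let $G$ be a multi-EGS group of constant type, with $p$ odd. Then its
congruence kernel is the module $\MM$ defined by (\ref{eq:M}) and
(\ref{eq:action}). In particular,
\[
C\cong\prod_{\ell\neq p}\Z_\ell^{\mathbb N}
\]
as a profinite group. The closure $\bar G$ is the pro-$p$ completion of $G$,
and $\hat G\cong\MM\rtimes\bar G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cofinal} we may take $L=K'$ in (\ref{eq:C}).
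Lemmas~\ref{lem:limit} and \ref{lem:M} then describe $C$. Its order is prime to
$p$, while $\bar G$ is a pro-$p$ group. So $\bar G$ is the largest pro-$p$
quotient of $\hat G$, and the extension splits by the profinite
Schur--Zassenhaus theorem \cite{RZ}.
\end{proof}

\subsection{The binary tree}

For $p=2$ there are two cases. If $r=1$, then $G$ is infinite dihedral and
$K'=1$. So (\ref{eq:C}) holds with $L=1$, and
$C\cong\prod_{\ell\neq2}\Z_\ell$. From now on let $p=r=2$. Then $\zeta=-1$,
$M=\Z^2$ and $K=\langle y_0,y_1\rangle$.

\begin{lemma}\label{lem:heis}
The group $K/\gamma_3(K)$ is the integral Heisenberg group. For $z=[y_0,y_1]$
and $x\in X$ we have $x*z\equiv z^{-2}$ modulo $\gamma_3(K)$. The subgroup
$\gamma_3(K)$ is branching, and every nontrivial normal subgroup of $G$
contains some $X^n*\gamma_3(K)$.
\end{lemma}

\begin{proof}
Give $M\times\mathbb Q$ the product
\[
(m,t)(m',t')=\bigl(m+m',\,t+t'+\tfrac12\det(m,m')\bigr),
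\]
and let $a$ act by $(m,t)\mapsto(-m,t)$. The assignment $a\mapsto a$,
$b_j\mapsto(\epsilon_j,0)a$ defines a homomorphism
$\Phi\colon F\to(M\times\mathbb Q)\rtimes\langle a\rangle$. On the preimage of
$K$ write $\Phi=(\phi,t)$.

Let $\mathbf m=(m_0,m_1)$ and $\mathbf m'=(m_0',m_1')$ lie in $P$. The vectors
$m_0+m_1$ and $m_0'+m_1'$ lie on the line $\Ker\Sigma$, so their determinant is
zero. Therefore
\begin{align*}
\det(\tau\mathbf m,\tau\mathbf m')&=-\det(m_0-m_1,m_0'-m_1')\\
&=-2\det(m_0,m_0')-2\det(m_1,m_1').
\end{align*}
It follows that
\[
\delta(h)=t(h)+2t(h|_0)+2t(h|_1)
\]
is a homomorphism on the preimage $H_F$ of $H$ in $F$. The group $H_F$ consists
of the words of even length in the four involutions $b_j^{(x)}$, so it has
three generators. Since $\psi$ maps it onto $P\cong\Z^3$, the kernel of $\psi$
on $H_F$ is $H_F'$, and $\delta$ vanishes there.

Now let $g\in S_F$ satisfy $\Phi(g|_0)=\Phi(g|_1)=1$. Then $g\in H_F$ and
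$\psi(g)=0$. Hence $\phi(g)=0$ and $t(g)=\delta(g)=0$. By
Lemma~\ref{lem:descent}, $\Phi$ factors through $G$. As $t(z)=1$, the function
$t$ identifies the cyclic group $K'/\gamma_3(K)$ with $\Z$. This proves the
first statement. The second follows from $x*z\in H'$, which gives
$\delta(x*z)=0$.

Since $H|_x=K$, we have $X*\gamma_3(K)=[X*K',H]\le\gamma_3(K)$. Finally,
$\psi(K')=P\cap\Ker\tau$ contains
$(\epsilon_0-\epsilon_1,\epsilon_0-\epsilon_1)$. So the normal subgroup $K'|_0$
of $G$, which contains $K'$, also contains $y_0y_1^{-1}=b_0b_1$. This element
has sections $y_0$ and $y_1^{-1}$. Using it and its conjugate by $a$, we get
$K'|_{00}\ge K$. It remains to apply Lemma~\ref{lem:normal} to $K'$.
\end{proof}

\begin{theorem}\label{thm:binary}
Let $p=r=2$. Then the congruence kernel of $G$ is nilpotent of class exactly
two. It is a central extension
\[
1\longrightarrow\prod_{\ell\ne2}\Z_\ell[[\partial T]]\longrightarrow C
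\longrightarrow\MM\longrightarrow1,\qquad
\MM\cong\prod_{\ell\neq2}\Z_\ell^{\mathbb N}.
\]
The closure $\bar G$ is the pro-$2$ completion of $G$, and
$\hat G\cong C\rtimes\bar G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:heis} we may take $L=\gamma_3(K)$ in (\ref{eq:C}). The group
$K_n/(X^n*L)$ is a central extension of the abelian group $K_n/(X^n*K')$ by
$(K'/L)^{X^n}\cong\Z^{X^n}$. Profinite completion is exact on finitely
generated nilpotent groups, and inverse limits of profinite groups are exact.
So by Lemma~\ref{lem:limit}, $C$ is a central extension of $\MM$ by the group
of families $(t_v)_{v\in T}$ in $\hat\Z$ with
\[
t_v=-2(t_{v0}+t_{v1}).
\]
The $2$-component of this group is zero. For odd $\ell$, the map
$(t_v)\mapsto((-2)^{|v|}t_v)$ identifies its $\ell$-component with
$\Z_\ell[[\partial T]]$. Together with Lemma~\ref{lem:M}, this gives the exact
sequence and shows that $C$ has odd order. The assertions about $\bar G$ follow
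as in Theorem~\ref{thm:constant}.

Each $K_n$ has $2$-power index in $K$, so it maps onto the Heisenberg group of
order $27$, which is a quotient of $K/L$. The group $C$ is the intersection of
the closures of the $K_n$ in $\hat G$. By compactness it maps onto this
quotient too, and so it is not abelian.
\end{proof}

\begin{remark}
Let $h$ be the automorphism that fixes the first level and has $h|_0=h$,
$h|_1=ah$. Conjugation by $h$ takes $y_0^{-1}$ and $y_1$ to the automorphisms
$g_0=(1,g_0)a$ and $g_1=(1,g_1^{-1})a$. These generate the
Brunner--Sidki--Vieira group \cite{BSV}, whose Heisenberg quotient is well
known. Since $K$ is a congruence subgroup of $G$, Theorem~\ref{thm:binary} also
describes the congruence kernel of that group.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BSZ} {\sc L. Bartholdi, O. Siegenthaler, P. Zalesskii,} \emph{The
congruence subgroup problem for branch groups,} Israel J. Math. 187 (2012),
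419--450.

\bibitem{BSV} {\sc A. M. Brunner, S. Sidki, A. C. Vieira,} \emph{A
just-nonsolvable torsion-free group defined on the binary tree,} J. Algebra 211
(1999), 99--114.

\bibitem{FGU} {\sc G. A. Fern\'andez-Alcober, A. Garrido, J. Uria-Albizuri,}
\emph{On the congruence subgroup property for GGS-groups,} Proc. Amer. Math.
Soc. 145 (2017), 3311--3322.

\bibitem{FZ} {\sc G. A. Fern\'andez-Alcober, A. Zugadi-Reizabal,}
\emph{GGS-groups: order of congruence quotients and Hausdorff dimension,}
Trans. Amer. Math. Soc. 366 (2014).

\bibitem{GS} {\sc A. Garrido, Z. \v{S}uni\'c,} \emph{Branch groups with
infinite rigid kernel,} arXiv:2310.06581.

\bibitem{GU1} {\sc A. Garrido, J. Uria-Albizuri,} \emph{Multi-GGS groups have
the congruence subgroup property,} Proc. Edinb. Math. Soc. 62 (2019);
arXiv:1701.00440.

\bibitem{GU2} {\sc A. Garrido, J. Uria-Albizuri,} \emph{Pro-$\mathcal C$
congruence properties for groups of rooted tree automorphisms,} Arch. Math. 112
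(2019); arXiv:1709.03899.

\bibitem{Gr} {\sc R. I. Grigorchuk,} \emph{Just infinite branch groups,} in:
New Horizons in pro-$p$ Groups, Birkh\"auser, 2000, 121--179.

\bibitem{KT1} {\sc B. Klopsch, A. Thillaisundaram,} \emph{Maximal subgroups and
irreducible representations of generalized multi-edge spinal groups,} Proc.
Edinb. Math. Soc. 61 (2018), 673--703.

\bibitem{KT2} {\sc B. Klopsch, A. Thillaisundaram,} \emph{Normal subgroups of
non-torsion multi-EGS groups,} arXiv:2509.08576.

\bibitem{Nek} {\sc V. Nekrashevych,} \emph{Self-similar groups,} Math. Surveys
Monogr. 117, Amer. Math. Soc., 2005.

\bibitem{Per} {\sc E. Pervova,} \emph{Profinite completions of some groups
acting on trees,} J. Algebra 310 (2007), 858--879; arXiv:math/0411192.

\bibitem{RZ} {\sc L. Ribes, P. Zalesskii,} \emph{Profinite groups,} 2nd ed.,
Springer, 2010.

\bibitem{TU} {\sc A. Thillaisundaram, J. Uria-Albizuri,} \emph{The profinite
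completion of multi-EGS groups,} J. Group Theory 24 (2021), 321--357;
arXiv:1910.03399.

\end{thebibliography}

\end{document}
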